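\documentclass[12pt]{amsart}

\usepackage[colorlinks,breaklinks]{hyperref}
\usepackage{amssymb}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{question}[equation]{Question}

\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\numberwithin{equation}{section}

\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\renewcommand\P{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Qbar{\overline{\mathbb{Q}}}
\newcommand{\hhat}{\widehat{h}}
\newcommand{\gpf}{\operatorname{gpf}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title[Integral points in polynomial orbits]{Integral points in higher-dimensional polynomial orbits}
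\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f_1,\ldots,f_r\in\Z[z]$ have the same degree $d\geq 2$, let $a_i$ be an integer with infinite orbit under $f_i$, and let $P\in\Z[X_1,\ldots,X_r]$. We prove that, apart from explicit degenerate cases, the greatest prime factor of $P(f_1^n(a_1),\ldots,f_r^n(a_r))$ tends to infinity with $n$. For these orbits, this extends Silverman's theorem on integral points to every dimension and every hypersurface, without assuming Vojta's conjecture. The result comes from a more general theorem, which also applies to non-split maps and excludes perfect $d^k$-th powers for large $k$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Write $\gpf(u)$ for the greatest prime factor of an integer $u$, with $\gpf(0)=\gpf(\pm1)=1$, and write $f^n$ for the $n$-th iterate of a map $f$. Our results are easiest to state for polynomials with integer coefficients.

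\begin{theorem}\label{thm:gpf}
Let $f_1,\ldots,f_r\in\Z[z]$ have degree $d\geq2$, let $a_i\in\Z$ have infinite orbit under $f_i$, and let $P\in\Z[X_1,\ldots,X_r]$. Put
$$u_n:=P\bigl(f_1^n(a_1),\ldots,f_r^n(a_r)\bigr).$$
As $n$ runs through either residue class modulo $2$, one of the following holds:
\begin{itemize}
\item[(1)] $\gpf(u_n)\to\infty$.
\item[(2)] There is $c\in\Q$ such that $u_{n+2}=c\,u_n^{d^2}$ for all large $n$ in the class.
\end{itemize}
\end{theorem}

\noindent
Alternative (2) cannot be dropped. It occurs when $P$ is constant along the orbit, and when $f_1(z)=z^d$ and $P=X_1$. It also forces $\gpf(u_n)$ to be bounded, so the theorem says exactly when (1) holds.

For $r=1$, Theorem~\ref{thm:gpf} follows from Siegel's theorem. For $r\geq2$ it belongs to the problem of integral points in higher-dimensional orbits, which is surveyed in \cite{BIJ19}. Let $K$ be a number field, let $S$ be a finite set of places containing the archimedean ones, and let $V\subset\P^r$ be the hypersurface defined by a form $P$ over $K$. A subset of $(\P^r\setminus V)(K)$ is \emph{$S$-integral relative to $V$} if there is $b\in K^*$ such that $bX^\alpha/P$ takes $S$-integer values on it for every monomial $X^\alpha$ of degree $\deg P$.

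\begin{question}\label{q:main}
Let $F$ be an endomorphism of $\P^r$ of degree $d\geq2$ over $K$, and let $a\in\P^r(K)$ have Zariski dense orbit. For which hypersurfaces $V$ can the orbit contain an infinite set that is $S$-integral relative to $V$?
\end{question}

\begin{example}\label{eg:Silverman}
Suppose that $F^{-2}(V)=V$. Then $F^2$ restricts to an endomorphism of the affine variety $\P^r\setminus V$, and each of its orbits there is $S$-integral for a suitable $S$. Silverman \cite{Sil93} proved that for $r=1$ there are no other examples.
\end{example}

\begin{example}\label{eg:reducible}
In higher dimension, unconditional results are known when a pullback of $V$ has many components, so that general theorems on integral points apply to its complement. Corvaja, Sookdeo, Tucker and Zannier \cite{CSTZ15} treat the diagonal of $\P^1\times\P^1$ under a map $(f,f)$ in this way; see also Grieve and Noytaptim \cite{GN24}. These methods do not reach a sequence such as $f^n(a)+g^n(b)$ when the curves $f^k(X)+g^k(Y)=0$ are all irreducible.
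\end{example}

For general $V$, Yasufuku \cite{Yas15} proved non-density of the integral points of an orbit under Vojta's conjecture and a geometric condition on the pullbacks of $V$. Matsuzawa \cite{Mat23} has related results on local heights along orbits. Unconditionally, Bell, Chen and Hossain \cite{BCH21} proved that the times at which a rational function is an $S$-unit along an orbit form a finite union of arithmetic progressions and a set of Banach density zero. In their generality the last set can be infinite, as the map $z\mapsto z+1$ shows. The difficulty in Question~\ref{q:main} is to remove it.

We do this for polynomial maps $F=(F_1,\ldots,F_r)$ of $\A^r$ of the form
\begin{equation}\label{eq:F}
F_i=c_iX_i^d+\sum_{\alpha\in A_i}c_{i,\alpha}X^\alpha,\qquad c_i,\,c_{i,\alpha}\in K^*,
\end{equation}
where $d\geq 2$ and every exponent in $A_i$ has total degree less than $d$. We call such a map \emph{diagonal at infinity}. It extends to an endomorphism of $\P^r$. The basic examples are the \emph{split} maps $(f_1(X_1),\ldots,f_r(X_r))$ with every $f_i$ of degree $d$. Write $x_n=(x_{n,1},\ldots,x_{n,r})=F^n(a)$. The orbit \emph{escapes diagonally} at a place $v$ if
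$$|x_{n,i}|_v\to\infty\quad\text{and}\quad |x_n^\alpha/x_{n,i}^d|_v\to0\qquad\text{for all $i$ and all $\alpha\in A_i$.}$$

\begin{theorem}\label{thm:integral}
Let $K\subset\C$ be a number field, let $F$ be diagonal at infinity over $K$, and let $a\in K^r$. Assume that $a$ and the coefficients of $F$ are real, and that the orbit of $a$ is Zariski dense and escapes diagonally in $\C$. For a hypersurface $V\subset\P^r$ over $K$, the following are equivalent:
\begin{itemize}
\item[(1)] For some $S$, the orbit contains an infinite set that is $S$-integral relative to $V$.
\item[(2)] $F^{-2}(V)=V$.
\end{itemize}
\end{theorem}

For a split map over $\Z$, every Zariski dense orbit in $\Z^r$ escapes diagonally. Thus Theorem~\ref{thm:integral} answers Question~\ref{q:main} completely for these orbits. For any map \eqref{eq:F}, the escape condition holds for a set of starting points of density one in $\Z^r$ (Lemma~\ref{lem:escape}).

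\begin{example}
Let $a_0=b_0=1$, $a_{n+1}=a_n^2+1$ and $b_{n+1}=b_n^2+2$. The sequence $u_n=a_n+b_n$ begins $2,5,16,149,15808$. We have $a_n/b_n\to0$ and
$$u_{n+2}=a_n^4+b_n^4+2a_n^2+4b_n^2+8.$$
If $u_{n+2}=cu_n^4$ held infinitely often, we would get $c=1$; but $u_{n+2}<u_n^4$ for large $n$. Hence $\gpf(a_n+b_n)\to\infty$.
\end{example}

Over an arbitrary number field we can use any place, at the cost of a condition on $V$. For a polynomial $f\in K[z]$ of degree $d$, the \emph{escape rate} of $a\in K$ at $v$ is
$$G_{f,v}(a)=\lim_{n\to\infty}d^{-n}\log\max\{1,|f^n(a)|_v\}.$$

\begin{theorem}\label{thm:any place}
Let $F=(f_1,\ldots,f_r)$ be a split map over a number field $K$, let $a\in K^r$, and let $P\in K[X_1,\ldots,X_r]$ be non-constant. Let $v$ be a place of $K$ and put $G_i=G_{f_i,v}(a_i)$. Assume that exactly one monomial $X^\alpha$ of $P$ maximizes $\sum_i\alpha_iG_i$, and that it involves only variables $X_i$ with $G_i>0$. Then one of the following holds:
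\begin{itemize}
\item[(1)] For every finitely generated group $\Gamma\subset K^*$, the points $x_n$ with $P(x_n)\in\Gamma$ are not Zariski dense.
\item[(2)] Every component of $\{P=0\}$ over $\Qbar$ is a hyperplane $X_i=b$ with $f_i^{-1}(b)=\{b\}$.
\end{itemize}
\end{theorem}

The proofs have two steps.
\begin{itemize}
\item[(i)] B\"ottcher coordinates expand $P(x_n)$ as a series in double exponentials $\mu^{d^n}$. The coefficients are algebraic, but the bases $\mu$ are usually transcendental. Under our hypotheses one term $c\,\Theta^{d^n}$ dominates.
\item[(ii)] Up to finitely many factors, an $S$-unit is a $D$-th power, where $D=d^k$ is at our disposal. So if $P(x_n)$ is an $S$-unit, we obtain an algebraic approximation to $\Theta^{d^{n-k}}$ whose height is comparable to that of the earlier point $x_{n-k}$, and whose exponent is proportional to $D$. Its degree can be as large as $D$, so Liouville's inequality gives nothing. We apply the Subspace Theorem to monomials in this approximation and in $x_{n-k}$, and bound the exponent independently of $D$.
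\end{itemize}
Several earlier ideas enter here. Scanlon \cite{Sca11} used real local coordinates and dominant terms for the dynamical Mordell--Lang problem. The combination of a dominant term with the Subspace Theorem is due to Corvaja and Zannier \cite{CZ98,CZ02}, who work with algebraic bases. Our auxiliary polynomials are those of Mahler's method, which was applied to B\"ottcher coordinates by Becker and Bergweiler \cite{BB93} and by Nguyen \cite{Ngu23}. Improving an approximation by passing to an unramified cover goes back to Siegel; see \cite{MR15} for a general form.

Question~\ref{q:main} remains open for general endomorphisms, and our results are ineffective.

Section~\ref{sec:heights} recalls heights and the Subspace Theorem. Section~\ref{sec:sequences} introduces the series in step (i), and Section~\ref{sec:approx} carries out step (ii). In Section~\ref{sec:Bottcher} we show that escaping orbits have such expansions. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:general}, deduce Theorems~\ref{thm:gpf} and~\ref{thm:integral} from it, and prove Theorem~\ref{thm:any place} and two corollaries on pairs of orbits.

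\bigskip
\section{Heights}
\label{sec:heights}

We fix our normalizations and state the Diophantine input. A general reference is \cite{BG06}.

\subsection{Heights along an orbit}
For a place $v$ of a number field $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$, and put $\kappa_v=[K_v:\Q_v]/[K:\Q]$. For $\bp\in K^M\setminus\{0\}$ let $|\bp|_v$ be the maximum norm, and let
$$h(\bp)=\sum_v\kappa_v\log|\bp|_v.$$
For $y\in K$ put $h(y)=h((1,y))$. Then $h(yy')\leq h(y)+h(y')$, and $h(y^k)=|k|h(y)$ for $y\neq0$ and $k\in\Z$.

\begin{lemma}\label{lem:height}
Let $F$ be a polynomial self-map of $\A^r$ of degree $d\geq2$ over $K$, let $x_n=F^n(a)$ with $a\in K^r$, and let $P\in K[X_1,\ldots,X_r]$. Then $h(P(x_n))=O(d^n)$.
\end{lemma}
\begin{proof}
The triangle inequality at each place gives $h((1,F(x)))\leq d\,h((1,x))+O(1)$ and $h(P(x))\leq \deg(P)\,h((1,x))+O(1)$.
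\end{proof}

\subsection{The Subspace Theorem}
Let $\C_v$ be the completion of an algebraic closure of $K_v$. Whenever a place $v$ is fixed, we fix a $K$-embedding $\Qbar\subset\C_v$ and write $|\cdot|$ for the absolute value of $\C_v$. We need the theorem of Schmidt and Schlickewei at a single place. For the version with algebraic coefficients, see \cite{ES02}.

\begin{theorem}\label{thm:subspace}
Let $v$ be a place of $K$, and let $L_1,\ldots,L_M$ be linearly independent linear forms in $M\geq2$ variables over $\Qbar$. The points $\bp\in K^M\setminus\{0\}$ with
$$\prod_{i=1}^M\left(\frac{|L_i(\bp)|}{|\bp|}\right)^{\kappa_v}\leq e^{-(M+1)h(\bp)}$$
lie in finitely many proper linear subspaces of $K^M$.
\end{theorem}

The case $M=2$ gives Roth's theorem in the following form: for fixed $\beta\in\Qbar$,
\begin{equation}\label{eq:Roth}
|y-\beta|\gg e^{-3h(y)/\kappa_v}\qquad\text{for } y\in K\setminus\{\beta\}.
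\end{equation}

\bigskip
\section{B\"ottcher sequences}
\label{sec:sequences}

Throughout this section and the next, fix a number field $K$, a place $v$, an integer $q\geq2$, and elements $\tau_1,\ldots,\tau_s\in\C_v^*$ with $s\geq1$ and $|\tau_j|<1$. Let $\cM$ be the monoid and $\Lambda$ the group that they generate. For $\mu\in\Lambda$ put $\ell(\mu)=-\log|\mu|$.

A power series $g=\sum_kg_kt^k$ in $t=(t_1,\ldots,t_s)$ is \emph{convergent} if $\sum_k|g_k|\varrho^{|k|}<\infty$ for some $\varrho>0$. Let $\cR$ be the set of sequences that are given for large $n$ by
\begin{equation}\label{eq:xi}
\xi_n=\nu^{q^n}g(\tau_1^{q^n},\ldots,\tau_s^{q^n}),
\end{equation}
where $\nu\in\Lambda$ and $g\in\Qbar[[t]]$ is convergent. We identify sequences that agree for large $n$. Any two elements of $\Lambda$ lie in a common translate of $\cM$, so $\cR$ is a $\Qbar$-algebra.

For every real $T$, only finitely many $k\in\Z_{\geq0}^s$ satisfy $\ell(\nu\tau^k)<T$. Hence we may collect the terms of \eqref{eq:xi} according to the value $\mu=\nu\tau^k$. This gives an \emph{expansion}
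$$\xi_n=\sum_{\mu\in\nu\cM}c_\mu\,\mu^{q^n},\qquad c_\mu\in\Qbar,$$
valid for large $n$. We say that $\Lambda$ is \emph{separated} if $\ell$ is injective on it.

\begin{lemma}\label{lem:expansion}
Let $\xi\in\cR$ have an expansion as above.
\begin{itemize}
\item[(a)] For every real $T$,
$$\xi_n=\sum_{\ell(\mu)<T}c_\mu\,\mu^{q^n}+O(e^{-Tq^n}).$$
\item[(b)] If $\Lambda$ is separated and $\xi\neq0$, there are unique $c\in\Qbar^*$ and $\Theta\in\Lambda$ such that
$$\xi_n=c\,\Theta^{q^n}\bigl(1+O(e^{-\delta q^n})\bigr)$$
for some $\delta>0$. In particular $\xi_n\neq0$ for all large $n$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $n_0$ such that \eqref{eq:xi} converges absolutely for $n=n_0$. For $n\geq n_0$,
$$\sum_{\ell(\nu\tau^k)\geq T}|g_k|\,|\nu\tau^k|^{q^n}\leq e^{-T(q^n-q^{n_0})}\sum_k|g_k|\,|\nu\tau^k|^{q^{n_0}},$$
which proves (a). In (b), some $c_\mu$ is nonzero. Among the $\mu$ with $c_\mu\neq0$ there is exactly one, say $\Theta$, with $\ell(\mu)$ minimal. Apply (a) with $T$ slightly larger than $\ell(\Theta)$. The asymptotic formula determines $|\Theta|$, hence $\Theta$, and then $c$.
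\end{proof}

We call $\Theta$ the \emph{leading base} of $\xi$. Leading bases multiply, and elements of $\cR$ with distinct leading bases are linearly independent.

A sequence of points $x_n\in K^r$ is a \emph{B\"ottcher sequence of degree $q$} if $h(x_{n,i})=O(q^n)$ and, for large $n$,
\begin{equation}\label{eq:Bsequence}
x_{n,i}=\theta_i^{q^n}\psi_i(\tau_1^{q^n},\ldots,\tau_s^{q^n})\qquad(1\leq i\leq r),
\end{equation}
where $\theta_1,\ldots,\theta_r$ generate $\Lambda$ and each $\psi_i\in\Qbar[[t]]$ is convergent with $\psi_i(0)\neq0$. We call the sequence \emph{separated} if $\Lambda$ is.

\bigskip
\section{Approximation by perfect powers}
\label{sec:approx}

Fix a B\"ottcher sequence $(x_n)$ and an element $\Theta\in\Lambda$, and put $W_m=\Theta^{q^m}$. Let $\rho\geq1$ be the rank of $\Lambda$. Number the coordinates so that $\theta_1,\ldots,\theta_\rho$ are multiplicatively independent.

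For $N\geq2$, let $\cP_N$ be the space of polynomials in $\Qbar[X_1,\ldots,X_\rho,Y]$ of degree less than $N$ in each variable. Its dimension is $M=N^{\rho+1}$. For $A\in\cP_N$ we abbreviate $A(x_{m,1},\ldots,x_{m,\rho},w)$ to $A(x_m,w)$.

Let $\|\cdot\|$ be the word length on $\Lambda$ with respect to $\tau_1,\ldots,\tau_s$. For a monomial $X^\alpha Y^j\in\cP_N$, the sequence $x_m^\alpha W_m^j$ has an expansion supported in $\nu\cM$, where $\nu=\theta^\alpha\Theta^j$. There is a constant $C_1\geq1$, independent of $N$, such that
\begin{equation}\label{eq:nu}
\|\nu\|\leq C_1N\quad\text{and}\quad|\ell(\nu)|\leq C_1N.
\end{equation}
In particular $|x_m^\alpha W_m^j|\ll e^{C_1Nq^m}$. So if $A\in\cP_N$ and $E>0$ are fixed, and $|w/W_m-1|\leq e^{-Eq^m}$, then
\begin{equation}\label{eq:perturb}
|A(x_m,w)-A(x_m,W_m)|\ll e^{(C_1N-E)q^m}.
\end{equation}

We first construct many polynomials that are small at $(x_m,W_m)$.

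\begin{lemma}\label{lem:small}
For every $\lambda\geq1$ there are $N\geq2$ and a subspace of $\cP_N$ of dimension at least $M/2$ each of whose elements satisfies
$$|A(x_m,W_m)|\ll e^{-\lambda Nq^m}.$$
\end{lemma}
\begin{proof}
Extending the expansions of the monomials linearly, we write
$$A(x_m,W_m)=\sum_\mu c_\mu(A)\,\mu^{q^m},$$
where each $c_\mu$ is a $\Qbar$-linear form on $\cP_N$. Suppose that $\mu=\nu\tau^k$ occurs here and that $\ell(\mu)<\lambda N$. By \eqref{eq:nu},
$$|k|\min_j\ell(\tau_j)\leq(\lambda+C_1)N.$$
Hence $\|\mu\|\leq C_2\lambda N$, with $C_2$ independent of $\lambda$ and $N$. Since $\Lambda$ has rank $\rho$, the number of such $\mu$ is at most $C_3(\lambda N)^\rho$, with $C_3$ again independent of $\lambda$ and $N$.

Choose $N\geq 2C_3\lambda^\rho$, so that this number is at most $M/2$. By Lemma~\ref{lem:expansion}(a), the common kernel of the corresponding forms $c_\mu$ has the required property.
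\end{proof}

The essential point of the next theorem is that $N$ and $E$ do not depend on $\beta$, nor on its degree.

\begin{theorem}\label{thm:approx}
For every $B>0$ there are $N\geq2$ and $E>0$ with the following property. Fix $\beta\in\Qbar^*$, and consider the pairs $(m,y)$ with $y\in K^*$ and
\begin{equation}\label{eq:approx}
h(y)\leq Bq^m,\qquad|\beta y/W_m-1|\leq e^{-Eq^m}.
\end{equation}
\begin{itemize}
\item[(a)] There is a finite subset of $\cP_N\setminus\{0\}$ such that every pair with $m$ large satisfies $A(x_m,\beta y)=0$ for some $A$ in this subset.
\item[(b)] If $\Lambda$ is separated, every pair with $m$ large satisfies $\beta y=W_m$.
\end{itemize}
\end{theorem}
\begin{proof}
To a pair $(m,y)$ attach the point
$$\bp=(x_m^\alpha y^j)_{\alpha,j}\in K^M,$$
indexed by the monomials $X^\alpha Y^j$ of $\cP_N$. One coordinate is $1$, so $|\bp|\geq1$. Moreover
$$h(\bp)\leq N\Bigl(h(y)+\sum_{i=1}^\rho h(x_{m,i})\Bigr)\leq C_4Nq^m,$$
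where $C_4$ depends only on $B$ and the sequence $(x_n)$. Put $\lambda=1+4C_4/\kappa_v$, take $N$ from Lemma~\ref{lem:small}, and let $E\geq(\lambda+C_1)N$.

Choose a basis $A_1,\ldots,A_M$ of $\cP_N$ in which at least $M/2$ elements belong to the subspace of Lemma~\ref{lem:small}. Let $L_i$ be the linear form whose coefficients are those of the polynomial $A_i(X,\beta Y)$. These forms are linearly independent, and $L_i(\bp)=A_i(x_m,\beta y)$. For every $i$ we have $|L_i(\bp)|\ll|\bp|$. By Lemma~\ref{lem:small} and \eqref{eq:perturb}, at least $M/2$ of the forms satisfy $|L_i(\bp)|\ll e^{-\lambda Nq^m}$. Therefore
$$\prod_{i=1}^M\left(\frac{|L_i(\bp)|}{|\bp|}\right)^{\kappa_v}\ll e^{-\kappa_v\lambda MNq^m/2}.$$
On the other hand $(M+1)h(\bp)\leq2C_4MNq^m$, and $\kappa_v\lambda/2>2C_4$. So for large $m$ the point $\bp$ satisfies the inequality of Theorem~\ref{thm:subspace}, and it lies on one of finitely many hyperplanes $\sum b_{\alpha,j}p_{\alpha,j}=0$. The polynomials $\sum b_{\alpha,j}\beta^{-j}X^\alpha Y^j$ prove (a).

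For (b) we increase $E$, again independently of $\beta$. Suppose first that $\Theta$ is algebraic. The number $y'=y/W_m$ lies in $K(\Theta)$ and has height at most $(B+h(\Theta))q^m$. Let $\kappa'$ be the weight of the place of $K(\Theta)$ given by our embedding. If $\beta y'\neq1$, then \eqref{eq:Roth} over $K(\Theta)$ gives
$$|\beta y'-1|\gg e^{-3(B+h(\Theta))q^m/\kappa'}.$$
So it suffices to take $E>3(B+h(\Theta))/\kappa'$.

Now suppose that $\Theta$ is transcendental. We claim that the sequence $A(x_m,W_m)$ is nonzero in $\cR$ for every nonzero $A\in\cP_N$. The monomials in $x_{m,1},\ldots,x_{m,\rho}$ have the distinct leading bases $\theta^\alpha$. By Lemma~\ref{lem:expansion}(b), a nonzero polynomial in $X_1,\ldots,X_\rho$ therefore does not vanish at $x_m$ for large $m$. Thus $A(x_m,Y)$ is a nonzero element of $\Qbar[Y]$, and it cannot vanish at the transcendental number $W_m$. This proves the claim.

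These sequences lie in a vector space of dimension $M$, so they have at most $M$ different leading bases. Let $T$ be the largest value of $\ell$ on these bases; it does not depend on $\beta$. For each nonzero $A\in\cP_N$ we have
$$|A(x_m,W_m)|\gg e^{-Tq^m}\qquad\text{for large $m$.}$$
Take $E>T+C_1N$. Then \eqref{eq:perturb} shows that $A(x_m,\beta y)\neq0$ for all pairs with $m$ large in terms of $A$. Applied to the finitely many polynomials in (a), this shows that there are no pairs with $m$ large.
\end{proof}

For an integer $D\geq1$, call a subgroup $\Delta\subset K^*$ \emph{$D$-finite} if its image in $K^*/(K^*)^D$ is finite. If $\Gamma$ is finitely generated, then $\Gamma$ and $\Gamma\cdot(K^*)^D$ are $D$-finite.

\begin{cor}\label{cor:powers}
For all $B,\delta>0$ there are $N\geq2$ and $k_0$ with the following property. Fix $k\geq k_0$, put $D=q^k$, and fix $c\in\Qbar^*$ and a $D$-finite group $\Delta\subset K^*$. Consider the pairs $(n,u)$ with $u\in\Delta$ and
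\begin{equation}\label{eq:powers}
h(u)\leq Bq^n,\qquad\left|\frac{u}{c\,\Theta^{q^n}}-1\right|\leq e^{-\delta q^n}.
\end{equation}
\begin{itemize}
\item[(a)] There is a finite subset of $\cP_N\setminus\{0\}$ such that, for every pair with $n$ large, some $D$-th root $w$ of $u/c$ satisfies $A(x_{n-k},w)=0$ for some $A$ in this subset.
\item[(b)] If $\Lambda$ is separated, every pair with $n$ large satisfies $u=c\,\Theta^{q^n}$.
\end{itemize}
\end{cor}
\begin{proof}
Take $N$ and $E$ from Theorem~\ref{thm:approx} with $B+1$ in place of $B$, and choose $k_0$ with $\delta q^{k_0}>E$. Let $(n,u)$ be a pair with $n$ large, and put $m=n-k$.

Write $u=\gamma y^D$, where $y\in K^*$ and $\gamma$ lies in a fixed finite subset of $K^*$. Then
$$h(y)\leq\frac{Bq^n+h(\gamma)}{D}\leq(B+1)q^m.$$
We also have $u=cW_m^D(1+\eta)$ with $|\eta|\leq e^{-\delta Dq^m}$. The binomial series for the exponent $1/D$ has a positive radius of convergence in $\C_v$, so we may put $w=W_m(1+\eta)^{1/D}$. Then $w^D=u/c$ and $|w/W_m-1|\ll|\eta|$.

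The number $\beta=w/y$ is a $D$-th root of $\gamma/c$, so it lies in a fixed finite subset of $\Qbar^*$. Since $\delta D>E$, the pair $(m,y)$ satisfies \eqref{eq:approx} for this $\beta$. Now apply Theorem~\ref{thm:approx} to each of the finitely many $\beta$.
\end{proof}

\bigskip
\section{B\"ottcher coordinates}
\label{sec:Bottcher}

We now show that escaping orbits are B\"ottcher sequences. In one variable this amounts to the existence of the B\"ottcher coordinate. That is classical over $\C$. At finite places it is due to Ingram \cite{Ing13}, and to DeMarco, Ghioca, Krieger, Nguyen, Tucker and Ye \cite{DGK19} when the residue characteristic divides $d$. For B\"ottcher coordinates in several complex variables, see \cite{BEK12}. We give a direct construction for the maps \eqref{eq:F} that works at every place.

Throughout this section $F$ is diagonal at infinity over $K$, the place $v$ is fixed, and $x_n=F^n(a)$ with $a\in K^r$.

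\begin{lemma}\label{lem:escape}
The orbit escapes diagonally at $v$ in each of the following cases:
\begin{itemize}
\item[(a)] $F$ is split, and every coordinate of the orbit is unbounded at $v$.
\item[(b)] $a\neq0$ and $\min_i|a_i|^d\geq R\max_i|a_i|^{d-1}$, where $R$ is a suitable constant depending only on $F$ and $v$.
\end{itemize}
If $v$ is archimedean, condition (b) holds on a subset of $\Z^r$ of density one.
\end{lemma}
\begin{proof}
Part (a) holds because an unbounded orbit of a polynomial of degree at least $2$ tends to infinity.

For (b), put $\omega(x)=\min_i|x_i|^d/\max_i|x_i|^{d-1}$, so that $\omega(x)\leq\min_i|x_i|$. If $\omega(x)\geq1$, then $|x^\alpha/x_i^d|\leq1/\omega(x)$ for $\alpha\in A_i$. Hence there is $C\geq1$ such that
$$C^{-1}|x_i|^d\leq|F_i(x)|\leq C|x_i|^d$$
whenever $\omega(x)$ is large. This gives $\omega(F(x))\geq C^{1-2d}\omega(x)^d\geq2\omega(x)$ for $\omega(x)\geq R$, if $R$ is large enough. Thus $\omega(x_n)\to\infty$, which proves (b).

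Finally, let $v$ be archimedean. An integer point of $[-H,H]^r$ that fails (b) has a coordinate of size $O(H^{1-1/d})$.
\end{proof}

\begin{prop}\label{prop:Bottcher}
Assume that the orbit escapes diagonally at $v$. Then the limits $G_i=\lim d^{-n}\log|x_{n,i}|$ exist and are positive, and there is $n_0$ such that the following hold.
\begin{itemize}
\item[(a)] $(x_{n_0+n})_n$ is a B\"ottcher sequence of degree $d$, with $\log|\theta_i|=d^{n_0}G_i$.
\item[(b)] Suppose that $v$ is archimedean, and that either $a$ and the coefficients of $F$ are real, or $G_1,\ldots,G_r$ are linearly independent over $\Q$. Then for $e\in\{1,2\}$, the sequence $(x_{n_0+e+2m})_m$ is a separated B\"ottcher sequence of degree $d^2$.
\end{itemize}
\end{prop}
\begin{proof}
The height condition follows from Lemma~\ref{lem:height}. Choose $\gamma_i\in\Qbar$ with $\gamma_i^{d-1}=c_i$ and put $y_{n,i}=\gamma_ix_{n,i}$. Write $t_{i,\alpha}(y)=y^\alpha/y_i^d$. Then
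\begin{equation}\label{eq:monic}
y_{n+1,i}=y_{n,i}^d(1+\eta_{n,i}),\qquad\eta_{n,i}=\sum_{\alpha\in A_i}b_{i,\alpha}\,t_{i,\alpha}(y_n),
\end{equation}
for certain $b_{i,\alpha}\in\Qbar$.

\emph{The bases.} Let $\sigma_n$ be the largest of the numbers $|t_{i,\alpha}(y_n)|$ and $|y_{n,i}|^{-1}$. By hypothesis $\sigma_n\to0$. So $\eta_{n,i}\to0$, and \eqref{eq:monic} gives $\sigma_{n+1}\leq2\sigma_n^d$ for large $n$. After replacing $a$ by a later point $x_{n_0}$, we may assume that $\sigma_n\leq\sigma^{d^n}$ for all $n\geq0$, with $\sigma$ as small as we wish. Since $|1/d|\leq d$, the series
$$\lambda_{n,i}=\sum_{j\geq0}d^{-j-1}\log(1+\eta_{n+j,i})$$
converges, is $O(\sigma^{d^n})$, and lies in the domain of the exponential function.

We have $d\lambda_{n,i}=\log(1+\eta_{n,i})+\lambda_{n+1,i}$. So each term of the sequence $y_{n,i}\exp(\lambda_{n,i})$ is the $d$-th power of the one before. Putting $\theta_i=y_{0,i}\exp(\lambda_{0,i})$, we obtain
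$$y_{n,i}=\theta_i^{d^n}(1+\epsilon_{n,i}),\qquad\epsilon_{n,i}=O(\sigma^{d^n}).$$
It follows that $|\theta_i|>1$, that the numbers $\tau_{i,\alpha}=t_{i,\alpha}(\theta)$ satisfy $|\tau_{i,\alpha}|<1$, and that the $G_i$ are as stated. Dividing \eqref{eq:monic} by $\theta_i^{d^{n+1}}$ gives
\begin{equation}\label{eq:recursion}
1+\epsilon_{n+1,i}=(1+\epsilon_{n,i})^d+\sum_{\alpha\in A_i}b_{i,\alpha}\,\tau_{i,\alpha}^{d^n}\prod_{j=1}^r(1+\epsilon_{n,j})^{\alpha_j}.
\end{equation}

\emph{The series.} Now regard $t=(t_{i,\alpha})$ as independent variables, and write $t^d$ for the tuple of their $d$-th powers. For $0<\varrho\leq1$, the series over $\C_v$ with $\|g\|_\varrho=\sum|g_k|\varrho^{|k|}<\infty$ form a Banach algebra. Let $U$ be the set of $r$-tuples $g$ of such series with $g_i(0)=0$ and $\|g_i\|_\varrho\leq1$. For $g\in U$ put
\begin{align*}
Z_i(g)&=g_i(t^d)-\sum_{\alpha\in A_i}b_{i,\alpha}\,t_{i,\alpha}\prod_{j=1}^r(1+g_j)^{\alpha_j},\\
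\cT(g)_i&=(1+Z_i(g))^{1/d}-1.
\end{align*}
On series without constant term, the substitution $t\mapsto t^d$ has norm at most $\varrho^{d-1}$. Hence both the norm and the Lipschitz constant of $Z_i$ on $U$ are $O(\varrho)$. The binomial series has a positive radius of convergence, so for small $\varrho$ the map $\cT$ is a contraction of $U$. Let $g$ be its fixed point.

If two elements of $U$ agree in total degrees at most $j$, their images under $\cT$ agree in total degrees at most $j+1$. So $g$ agrees with $\cT^j(0)$ in degrees at most $j$, and therefore has algebraic coefficients.

\emph{Comparison.} Since $\cT(g)=g$, the numbers $\epsilon'_{n,i}=g_i(\tau^{d^n})$ also satisfy \eqref{eq:recursion} for large $n$. Put $\delta_n=\max_i|\epsilon_{n,i}-\epsilon'_{n,i}|$. Subtracting the two recursions gives
$$\epsilon_{n+1,i}-\epsilon'_{n+1,i}=d\,(\epsilon_{n,i}-\epsilon'_{n,i})+o(1)\,\delta_n.$$
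Thus $\delta_n\leq C\delta_{n+1}$ for large $n$ and a constant $C$, and so $\delta_n\leq C^j\delta_{n+j}$ for all $j$. But $\delta_{n+j}$ decays doubly exponentially in $j$. Hence $\delta_n=0$, and for large $n$
\begin{equation}\label{eq:orbit}
x_{n,i}=\gamma_i^{-1}\theta_i^{d^n}\bigl(1+g_i(\tau^{d^n})\bigr).
\end{equation}
Take for $\tau_1,\ldots,\tau_s$ the numbers $\tau_{i,\alpha}$ together with the $\theta_i^{-1}$. They generate the same group as the $\theta_i$. This proves (a).

For (b), suppose first that the $G_i$ are linearly independent. Then $\ell$ is injective on $\Lambda$, and the assertion follows from (a).

Suppose instead that the data are real. Then $1+\eta_{n,i}=x_{n+1,i}/(c_ix_{n,i}^d)$ is real, and so is $\lambda_{0,i}$. Hence $\theta_i\in\gamma_i\R$. Since $\gamma_i^{d-1}$ is real, $\mu/|\mu|$ is a $2(d-1)$-th root of unity for every $\mu\in\Lambda$. For $n\geq1$ the integer
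$$d^{n+2}-d^n=d^n(d+1)(d-1)$$
is divisible by $2(d-1)$. So $(\mu/|\mu|)^{d^n}$ is constant along the progression $n=e+2m$, and we may absorb these roots of unity into the coefficients of \eqref{eq:orbit}. This gives \eqref{eq:Bsequence} with $q=d^2$ and with the bases $|\theta_i|^{d^e}$ and $|\tau_j|^{d^e}$. These generate a subgroup of $\R_{>0}$, which is separated.
\end{proof}

When $F$ is split, $g_i$ involves only the variables $t_{i,\alpha}$ with the same index $i$. Then \eqref{eq:orbit} reads
\begin{equation}\label{eq:split}
x_{n,i}=\Psi_i(\theta_i^{d^n}),\qquad \Psi_i(w)\in w\,\Qbar[[1/w]],
\end{equation}
where $f_i(\Psi_i(w))=\Psi_i(w^d)$. Thus $\Psi_i$ is the inverse of a B\"ottcher coordinate of $f_i$.

\bigskip
\section{Integral points in orbits}
\label{sec:proof}

We begin with the general form of our main result. It does not require the orbit to be Zariski dense.

\begin{theorem}\label{thm:general}
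Let $K\subset\C$ be a number field, let $F$ be diagonal at infinity over $K$, and let $a\in K^r$. Assume that the orbit $x_n=F^n(a)$ escapes diagonally in $\C$, and that one of the following holds:
\begin{itemize}
\item[(A)] $a$ and the coefficients of $F$ are real.
\item[(B)] The numbers $\lim d^{-n}\log|x_{n,i}|$ are linearly independent over $\Q$.
\end{itemize}
Let $P,Q\in K[X_1,\ldots,X_r]$, and put $u_n=P(x_n)/Q(x_n)$ whenever $Q(x_n)\neq0$. Then there is a power $D$ of $d$ such that, for every $D$-finite group $\Delta\subset K^*$, the set
$$\cN=\{n\geq0:\ Q(x_n)\neq0\ \text{and}\ u_n\in\Delta\}$$
is the union of a finite set and finitely many arithmetic progressions. If $\cN$ contains infinitely many elements of a residue class modulo $2$, there is $c\in K^*$ such that
\begin{equation}\label{eq:degenerate}
u_{n+2}=c\,u_n^{d^2}\neq0
\end{equation}
for all large $n$ in that class.
\end{theorem}
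\begin{proof}
A $D$-finite group is $D'$-finite for every divisor $D'$ of $D$, so we may treat the two residue classes separately. Fix one. By Proposition~\ref{prop:Bottcher}(b), it contains an $n_1$ such that $x'_m=x_{n_1+2m}$ is a separated B\"ottcher sequence of degree $q=d^2$. Put $u'_m=u_{n_1+2m}$.

The sequences $P(x'_m)$ and $Q(x'_m)$ belong to $\cR$. If either is zero, $\cN$ meets our class in a finite set. Otherwise Lemma~\ref{lem:expansion}(b) gives $c_0\in\Qbar^*$, $\Theta\in\Lambda$ and $\delta>0$ with
$$\left|\frac{u'_m}{c_0\Theta^{q^m}}-1\right|\leq e^{-\delta q^m}$$
for large $m$. By Lemma~\ref{lem:height}, $h(u'_m)\leq Bq^m$ for some $B$. Take $k_0$ from Corollary~\ref{cor:powers} and put $D=q^{k_0}$.

Let $\Delta$ be $D$-finite, and suppose that $u'_m\in\Delta$ for infinitely many $m$. By Corollary~\ref{cor:powers}(b), the element
$$P(x'_m)-c_0\Theta^{q^m}Q(x'_m)$$
of $\cR$ vanishes for infinitely many $m$. By Lemma~\ref{lem:expansion}(b) it vanishes for all large $m$. This gives \eqref{eq:degenerate} with $c=c_0^{1-q}$, and that equation shows $c\in K^*$.

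From some index on, the classes of $u'_m$ in $K^*/\Delta$ therefore form an orbit of the map $u\mapsto cu^q$. An orbit that visits the identity class infinitely often does so along an arithmetic progression. This proves the assertion about $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gpf}]
An infinite orbit in $\Z$ is unbounded. By Lemma~\ref{lem:escape}(a), Theorem~\ref{thm:general} applies with $K=\Q$ and $Q=1$. Suppose that (1) fails in some residue class. If $u_n=0$ for infinitely many $n$ in the class, then $u_n=0$ for all large $n$ in it, by Proposition~\ref{prop:Bottcher}(b) and Lemma~\ref{lem:expansion}(b). So (2) holds. Otherwise infinitely many $u_n$ in the class lie in the group generated by $-1$ and finitely many primes, and (2) follows from \eqref{eq:degenerate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
The orbit is dense, so it is infinite and contains a point outside $V$. Thus (2) implies (1) by Example~\ref{eg:Silverman}.

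Assume (1), and let $P\in K[X_1,\ldots,X_r]$ be the dehomogenized equation of $V$. After enlarging $S$, we may assume that $a$ and the coefficients of $F$ and $P$ are $S$-integers, and that $1/P(x_n)$ is an $S$-integer for infinitely many $n$. For these $n$ the value $P(x_n)$ is an $S$-unit. By Theorem~\ref{thm:general}, there are $c\in K^*$ and $n_1$ such that $P\circ F^2-cP^{d^2}$ vanishes on the Zariski closure $Z$ of $\{x_{n_1+2m}:m\geq0\}$.

All but finitely many points of the orbit lie in $Z\cup F(Z)$, so $Z=\A^r$. Hence $P\circ F^2=cP^{d^2}$. Since the hyperplane at infinity is totally invariant under $F$, we conclude that $F^{-2}(V)=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:any place}]
Let $I=\{i:G_i>0\}$. This set is nonempty, since otherwise the hypothesis would make $P$ constant. The coordinates outside $I$ are bounded at $v$. Discard finitely many points of the orbit. By Lemma~\ref{lem:escape}(a) and Proposition~\ref{prop:Bottcher}(a), the coordinates in $I$ then form a B\"ottcher sequence of degree $d$. The hypothesis on $P$ gives
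$$P(x_n)=c\,\Theta^{d^n}\bigl(1+O(e^{-2\delta d^n})\bigr)$$
with $\Theta=\theta^\alpha$, $c\in\Qbar^*$ and $\delta>0$. Together with Lemma~\ref{lem:height}, this shows that $u=P(x_n)$ satisfies \eqref{eq:powers} for large $n$. Take $N$ and $k_0$ from Corollary~\ref{cor:powers}.

Assume that (2) fails, and let $V_0$ be a component of $\{P=0\}$ that is not of the form described there.

\medskip
\textbf{Claim:} For large $k$, some irreducible factor of $P\circ F^k$ over $\Qbar$ has multiplicity at most $d^k/N$.

\medskip
The map $F^k$ is finite and surjective. It is \'etale outside a union of hyperplanes of the form $X_i=b'$, and it maps such hyperplanes to hyperplanes of the same form. If $V_0$ is not of this form, every component of $F^{-k}(V_0)$ therefore has multiplicity at most $\deg P$ in $P\circ F^k$.

Otherwise $V_0=\{X_i=b\}$ with $f_i^{-1}(b)\neq\{b\}$. As $f_i$ is a polynomial, $b$ is then not an exceptional point of $f_i$. So the ramification indices of $f_i^k$ above $b$ are $o(d^k)$ by \cite[Lemma~3.52]{Sil07}, and the components of $F^{-k}(V_0)$ have multiplicity $o(d^k)$. This proves the claim.

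Fix $k\geq k_0$ as in the claim, and put $D=d^k$ and $R=(P\circ F^k)/c$. By Corollary~\ref{cor:powers}(a), whenever $n$ is large and $P(x_n)\in\Gamma$, the polynomials
$$A(x_{n-k},Y)\quad\text{and}\quad Y^D-R(x_{n-k})$$
have a common root for one of finitely many nonzero $A\in\cP_N$.

Each such $A$ is coprime to $Y^D-R$ over the field $L=\Qbar(X_1,\ldots,X_r)$. Indeed, otherwise some $D$-th root of $R$ would have degree $j<N$ over $L$. Taking its norm would show that $R^j$ is a $D$-th power in $L$. Every factor of $R$ would then have multiplicity at least $D/j>D/N$, contrary to the claim.

Hence the ideal generated by $A$ and $Y^D-R$ contains a nonzero polynomial in $X_1,\ldots,X_r$ alone, and this polynomial vanishes at $x_{n-k}$. So the points $x_{n-k}$ in question lie on a fixed hypersurface, and the points $x_n$ lie on its image under $F^k$.
\end{proof}

We record two consequences for pairs of polynomials. The first holds over any number field. Here $\hhat_f=\sum_v\kappa_vG_{f,v}$ is the canonical height; see \cite[Chapter~3]{Sil07}.

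\begin{cor}\label{cor:plane}
Let $f,g\in K[z]$ have the same degree $d\geq2$, and let $a,b\in K$ satisfy $\hhat_f(a)\neq\hhat_g(b)$. Assume that the orbit of $(a,b)$ under $(f,g)$ is Zariski dense. Let $P\in K[X,Y]$ have degree $e\geq1$ and contain both monomials $X^e$ and $Y^e$. Then, for every $S$, the value $P(f^n(a),g^n(b))$ is an $S$-unit for only finitely many $n$.
\end{cor}
\begin{proof}
The two escape rates differ at some place $v$, say $G_{f,v}(a)>G_{g,v}(b)$. Then $X^e$ satisfies the hypothesis of Theorem~\ref{thm:any place}. Alternative (2) is impossible, because the top-degree part of $P$ is not a monomial. So the points in question lie on a curve. By Xie's proof of the dynamical Mordell--Lang conjecture for polynomial endomorphisms of $\A^2$ over $\Qbar$ \cite{Xie17}, a Zariski dense orbit meets a curve in a finite set.
\end{proof}

The second consequence lets the two exponents vary independently, as in \cite{CSTZ15}, but allows two different maps. A polynomial of degree $d$ is \emph{special} if it is linearly conjugate over $\C$ to $z^d$ or to plus or minus a Chebyshev polynomial.

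\begin{cor}\label{cor:two orbits}
Let $f,g\in\Z[z]$ be non-special polynomials of the same degree $d\geq2$, and let $a,b\in\Z$ have infinite orbits under $f$ and $g$ respectively. Then, for every $S$, the set
$$\{f^m(a)-g^n(b):\ m,n\geq0\}$$
contains only finitely many $S$-units.
\end{cor}
\begin{proof}
Becker and Bergweiler \cite{BB93} proved that a B\"ottcher coordinate of a non-special polynomial over $\Qbar$ takes transcendental values at algebraic points near infinity. So the bases $\theta_1,\theta_2$ in \eqref{eq:split} are transcendental. Their absolute values are too, since $\theta_i/|\theta_i|$ is a root of unity.

Suppose that infinitely many distinct values $u=f^m(a)-g^n(b)$ are $S$-units. Passing to a subsequence and using symmetry, we may assume that $m\to\infty$ with fixed parity, and that $m-n$ is constant or tends to $+\infty$. Write $m=m_1+2j$ and $q=d^2$, as in Proposition~\ref{prop:Bottcher}(b). We claim that
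\begin{equation}\label{eq:two orbits}
u=c\,\Theta^{q^j}\bigl(1+O(e^{-\delta q^j})\bigr)
\end{equation}
with $c\in\Qbar^*$, $\delta>0$, and $\Theta$ a transcendental base of a separated B\"ottcher sequence.

If $m-n\to\infty$, then $|g^n(b)|\leq e^{o(d^m)}$, and \eqref{eq:two orbits} follows from the expansion of $f^m(a)$. If $m-n$ is constant, we move one starting point along its orbit so that $m=n$. Then $u$ runs through values of an unbounded element of $\cR$, whose leading base must exceed $1$. By \eqref{eq:split}, this base is a positive power of $|\theta_1|$ or of $|\theta_2|$. This proves the claim.

Since $h(u)=O(q^j)$, Corollary~\ref{cor:powers}(b) gives $u=c\,\Theta^{q^j}$ for large $j$. This is impossible because $\Theta$ is transcendental.
\end{proof}

Two restrictions in our method would have to be overcome to treat all products of polynomials over number fields. If several terms of the expansion of $P(x_n)$ have the same absolute value, as can happen at complex and finite places, then \eqref{eq:powers} need not hold. If the $f_i$ have different degrees, the coefficient of the dominant term may depend on $n$, and then the numbers $\beta$ in Corollary~\ref{cor:powers} no longer lie in a finite set. We do not know how to handle either case in general.

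\end{document}
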